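# Tensor interactions in semileptonic tau decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The likelihood for the non-strange Wilson coefficients of hadronic tau decay has an almost flat direction, controlled by the tensor coupling. We constrain it in two new ways. First, in the isospin limit only the tensor operator can produce a longitudinal $\omega$ in $\tau\to\omega\pi\nu_\tau$, so an existing BaBar measurement bounds this coupling whatever the other coefficients are. Second, a sum rule relates the tensor terms of two inclusive observables to the magnetic susceptibility of the QCD vacuum, reducing their uncertainties by factors of about 3 and 9. With lattice inclusive rates also included, the marginalized error on $\hat\epsilon_T^{d\tau}$ falls from $6.0\%$ to $2.9\%$. The errors on the vector and right-handed couplings fall from $2.6\%$ to $1.5\%$ and from $1.4\%$ to $0.9\%$. If the tensor coupling is the only one present, we find $\hat\epsilon_T^{d\tau}=(0.9\pm0.5)\%$.

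## 1 Introduction

Hadronic tau decays test the charged-current coupling of the third lepton family to light quarks. Cirigliano, Díaz-Calderón, Falkowski, González-Alonso and Rodríguez-Sánchez [1], extending Ref. [2], condensed this information into a likelihood for the Wilson coefficients of the low-energy effective theory. To our knowledge it remains the most complete one.

Its weakest point is the tensor coupling. In invariant-mass spectra a tensor interaction mainly rescales the $\rho$ peak, and a vector interaction can undo this. The two couplings are 98% anticorrelated in Ref. [1]. Moreover, the QCD integrals that multiply the tensor coupling are known there only to 30–90%.

Several later or parallel studies address this coupling. Fits to exclusive spectra [3–5] rely on form factors whose parameters come from the same spectra, a limitation discussed in Ref. [1]. The most recent one [5] uses the $\omega\pi$ mass distribution and obtains $(0.1\pm2.0)\%$ in our normalization, with the vector coupling held fixed. Angular observables free of form factors have been proposed [6], but await measurement.

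Here we add two ingredients.

The first is the $J^P=1^+$ part of the tensor current. The role of $\tau\to b_1(1235)\nu_\tau$ as a second-class signal is an old idea [7]. BaBar searched for it [8], and Ref. [9] used the limit to bound a derivative quark current coupled to the $W$. Ref. [5] noted that the four-fermion tensor operator has a $1^+$ component, but neglected it. We turn this component into a constraint.

The second is the magnetic susceptibility of the vacuum. It was traditionally estimated from a model of the vector–tensor spectral function [10], and is now known from the lattice [11]. We run that argument backwards.

Section 2 sets up the framework. Section 3 treats $\tau\to\omega\pi\nu_\tau$ and Section 4 the inclusive decays. Section 5 gives the new likelihood and Section 6 concludes. The appendices contain the QCD calculations and the fit. All numbers follow by elementary arithmetic from the published inputs and the stated error estimates.

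## 2 Theoretical framework

We use the Lagrangian of Ref. [1],

$$
\begin{aligned}
\mathcal L=-\frac{G_\mu V_{ud}}{\sqrt2}\Big[&\bar\tau\gamma_\mu(1-\gamma_5)\nu\cdot\bar u\gamma^\mu\big((1+\epsilon_L^{d\tau})(1-\gamma_5)+\epsilon_R^{d\tau}(1+\gamma_5)\big)d\\
&+\bar\tau(1-\gamma_5)\nu\cdot\bar u(\epsilon_S^{d\tau}-\epsilon_P^{d\tau}\gamma_5)d
+\tfrac14\hat\epsilon_T^{d\tau}\,\bar\tau\sigma_{\mu\nu}(1-\gamma_5)\nu\cdot\bar u\sigma^{\mu\nu}(1-\gamma_5)d\Big]+\text{h.c.}
\end{aligned}\tag{2.1}
$$

Couplings are $\overline{\rm MS}$ values at 2 GeV, and are real unless stated otherwise. We abbreviate

$$
\epsilon_V=\epsilon_L^{d\tau}+\epsilon_R^{d\tau}-\epsilon_L^{de}-\epsilon_R^{de},\qquad
\epsilon_{R,P}=\epsilon_{R,P}^{d\tau},\qquad \epsilon_T=\hat\epsilon_T^{d\tau},\qquad x=s/m_\tau^2 .
$$

The tensor coefficients of Refs. [3–5] must be multiplied by four to compare with $\epsilon_T$. From Ref. [1] we take $\hat V_{ud}=0.97386(40)$, $\hat V_{us}=0.22306(56)$ and the Standard Model (SM) electronic branching ratio $\hat B_e=0.17778(31)$.

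In the isospin limit, non-strange states with $G=+1$ couple only to the vector and tensor currents. For a $1^-$ state with mass $\sqrt s$ and polarization $e$, the two matrix elements are $f\sqrt s\,e^{*\mu}$ and, up to a phase, $f^T(e^{*\mu}q^\nu-e^{*\nu}q^\mu)$. The phase is fixed as in Ref. [1], so that $f^T/f>0$ for the $\rho$. The amplitudes for hadronic helicity $0$ and $-1$ are proportional to

$$
(1+\epsilon_V)f+\sqrt x\,\epsilon_Tf^T,\qquad \sqrt2\,\big[\sqrt x\,(1+\epsilon_V)f+\epsilon_Tf^T\big].\tag{2.2}
$$

A $1^+$ state has $f=0$ and couples through the dual tensor. Since $\sigma^{\mu\nu}(1-\gamma_5)$ is self-dual up to a phase, Eq. (2.2) applies to it as well. Squaring and summing over states gives

$$
\frac{dB}{ds}=N(1-x)^2\Big[(1+2x)(1+\epsilon_V)^2\rho_V+6(1+\epsilon_V)\,\epsilon_T\frac{\rho_{VT}}{m_\tau}+(2+x)\,|\epsilon_T|^2(\rho_T^-+\rho_T^+)\Big].\tag{2.3}
$$

Here $N=G_\mu^2\hat V_{ud}^2m_\tau^3\tau_\tau/16\pi=6.35~\text{GeV}^{-2}$, which becomes $6.45~\text{GeV}^{-2}$ for the SM term once short-distance corrections are included. The spectral functions $\rho_V$, $\rho_{VT}$ and $\rho_T^\pm$ are the sums over states of $|f|^2$, $\sqrt s\,{\rm Re}(f^*f^T)$ and $|f^T|^2$. The superscript denotes the parity.

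The linear terms agree with Ref. [1], with $\rho_{VT}={\rm Im}\,\Pi_{VT}/\pi$. The Cauchy–Schwarz inequality gives

$$
\rho_{VT}^2\le s\,\rho_V\,\rho_T^- .\tag{2.4}
$$

## 3 $\tau\to\omega\pi\nu_\tau$

### 3.1 Longitudinal $\omega$ production

The $\omega\pi$ system has $G=+1$. A state with total spin $J$ and zero $\omega$ helicity has parity $\eta_\omega\eta_\pi(-1)^{J-1}=(-1)^{J-1}$. For $J=1$ it is therefore a $1^+$ state. The vector current cannot create it, and Eq. (2.3) leaves only

$$
B_0\equiv B(\tau\to\omega_{\lambda=0}\,\pi\nu_\tau)=\kappa\,|\epsilon_T|^2,\qquad
\kappa=N\int ds\,(1-x)^2(2+x)\,\rho^+_{T,0}(s).\tag{3.1}
$$

Here $\rho^+_{T,0}$ is the part of $\rho_T^+$ due to these states. In the isospin limit, Eq. (3.1) holds to all orders in the Wilson coefficients, and no other coefficient appears in it.

Let $\theta$ be the angle, in the $\omega$ rest frame, between the bachelor pion and the normal to the $\omega$ decay plane. Different helicities do not interfere after the azimuthal integration. With $\ell=B_0/B_{\omega\pi}$, the distribution is

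$$
\tfrac34(1-\ell)\sin^2\theta+\tfrac32\,\ell\cos^2\theta .\tag{3.2}
$$

BaBar fitted the form $\tfrac12\xi+\tfrac34(1-\xi)\sin^2\theta$ and found $\xi=(-0.55^{+0.64}_{-0.84})\%$ [8]. This is identical to Eq. (3.2), with

$$
\xi=3B_0/B_{\omega\pi},\qquad B_{\omega\pi}=1.95(6)\%\ \ [12].\tag{3.3}
$$

### 3.2 Hadronic input

We evaluate $\kappa$ with the $b_1(1235)$ pole:

$$
\kappa=N(1-x_b)^2(2+x_b)\,(f_{b_1}^T)^2\,B(b_1\to\omega\pi)\,\ell_0,\qquad x_b=0.479 .\tag{3.4}
$$

The three inputs are as follows.

- **Decay constant.** QCD sum rules give $180(10)$ MeV at 1 GeV [13], or about 165 MeV at 2 GeV. An exploratory lattice calculation gives $236(23)$ MeV [14]. We take $f^T_{b_1}=190(40)$ MeV. An inclusive sum rule supports this range (Appendix A.3).
- **Branching ratio.** The $\omega\pi$ mode dominates, and Ref. [15] estimates it at about 95%. We use $0.9(1)$.
- **Longitudinal fraction.** The helicity-zero amplitude is $(S-\sqrt2D)/\sqrt3$ in terms of partial waves. The measured ratio $d=D/S=0.277(27)$ [12] gives
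$$
\ell_0=\frac{(1-\sqrt2\,d)^2}{3(1+d^2)}=0.115(16).\tag{3.5}
$$
A relative phase between the two waves would increase $\ell_0$.

The value in Eq. (3.5) is about a third of the pure $S$-wave value assumed in Ref. [8]. The 90% CL limit on $\tau\to b_1\nu_\tau\to\omega\pi\nu_\tau$ implied by those data is thus $3.9\times10^{-4}$, rather than the usually quoted $1.3\times10^{-4}$. Ignoring this would overstate our bound by a factor 1.7.

Altogether $\kappa=0.016$, with a 23% uncertainty on $\sqrt\kappa$.

### 3.3 Isospin breaking and the bound

Isospin breaking, mainly $\rho$–$\omega$ mixing, generates a $1^+$ rate in the SM. Ref. [9] estimates it to be at most $2.8\times10^{-5}$, and in that model about 40% of it is longitudinal. We therefore take a background $B_{\rm IB}=1.1\times10^{-5}$.

This background can interfere with the tensor amplitude. Measuring $\xi$ in per cent, we have

$$
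\xi=Y^2+2\sqrt\beta\,Y\cos\varphi+\beta,\qquad
Y=10\sqrt{3\kappa/B_{\omega\pi}}\;|\epsilon_T|=15.7\,|\epsilon_T|,\qquad \beta=0.17 .\tag{3.6}
$$

The Cauchy–Schwarz inequality ensures that the interference can be written with $|\cos\varphi|\le1$. Because $\xi\ge0$, only the upper BaBar error matters, and $\chi^2=(\xi+0.55)^2/0.64^2$.

We allow the largest possible overlap between the two amplitudes and average $e^{-\chi^2/2}$ over a uniformly distributed $\varphi$. Table 1 shows the result, obtained with the nodes $\cos\varphi=\pm0.924,\pm0.383$.

| $Y$ | 0.3 | 0.6 | 0.9 | 1.2 |
|---|---|---|---|---|
| $\Delta\chi^2$, no background | 0.26 | 1.28 | 3.8 | 8.9 |
| $\Delta\chi^2$, phase averaged | 0.29 | 1.15 | 2.6 | 5.0 |
| $(Y/0.56)^2$ | 0.29 | 1.15 | 2.6 | 4.6 |

*Table 1: The $\omega\pi$ likelihood relative to $Y=0$, and a Gaussian approximation to it.*

The phase-averaged likelihood is very close to a Gaussian of width $0.56/15.7=3.6\%$ in $\epsilon_T$. Let $t$ be $\epsilon_T$ in units of this width. Averaging over the relative error $\delta=0.23$ of $\sqrt\kappa$ replaces $t^2$ by

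$$
\frac{t^2}{1+\delta^2t^2}+\ln(1+\delta^2t^2).
$$

Up to two standard deviations, this $\Delta\chi^2$ is reproduced to within 8% by

$$
\boxed{\epsilon_T=(0.0\pm3.7)\times10^{-2}}\tag{3.7}
$$

Doubling $B_{\rm IB}$ would widen the interval by 20%.

The phase average can also be avoided. For the least favorable phase, $Y\le\sqrt\xi+\sqrt\beta$. The condition $\Delta\chi^2<3.84$ means $\xi<0.82$, so at the central value of $\kappa$

$$
|\epsilon_T|<0.085\qquad(95\%\ \text{CL, any phase}).\tag{3.8}
$$

Equation (3.8) also holds for complex $\epsilon_T$. It further bounds the quadrature sum of tensor couplings to neutrinos of any flavor or chirality, since their rates add in Eq. (3.1). A linearized analysis has no sensitivity to these couplings.

## 4 Inclusive decays

### 4.1 Non-strange decays

The tensor terms of the inclusive observables in Ref. [1] are proportional to

$$
I_{VT}[\omega]=\frac1{m_\tau^3}\int_0^{m_\tau^2}ds\,\frac{\omega(x)}{1+2x}\,\rho_{VT}(s).\tag{4.1}
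$$

The two most important weights are $\omega_\tau=(1-x)^2(1+2x)$, for the total rate, and $\omega_2=(1-x)^2$, for the $V-A$ sum rule.

Ref. [1] evaluates these integrals with the operator product expansion (OPE). That calculation involves a poorly known dimension-five condensate. For $\omega_2$ it also needs the OPE at the low scale $Q^2=m_\tau^2/2$. We avoid both.

**The susceptibility sum rule.** Define the measure

$$
d\mu=\frac{1-x}{x}\,\rho_{VT}\,ds,\qquad 0<s<m_\tau^2 .
$$

Appendix A.1 shows that its total weight is

$$
\boxed{A\equiv\int d\mu=m_\tau^2\,\Pi_{VT}(0)+2Z\langle\bar qq\rangle=0.105(8)\ \text{GeV}^3}\tag{4.2}
$$

Here $\Pi_{VT}(0)$ is the magnetic susceptibility times the quark condensate, and $Z=0.96$ is a renormalization-group factor. Condensates of higher dimension drop out at tree level, and the $O(\alpha_s)$ correction cancels.

**Tensor integrals.** In terms of this measure,

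$$
m_\tau^3\,I_{VT}=\int k\,d\mu,\qquad k_\tau=x(1-x),\qquad k_2=\frac{x(1-x)}{1+2x}.\tag{4.3}
$$

Both kernels vary slowly where $d\mu$ is concentrated, so $A$ nearly fixes the integrals.

To make this quantitative, split the range at $s_1=1~\text{GeV}^2$. For any constant $\bar k$,

$$
\int k\,d\mu=\bar kA-(\bar k-k_{\rm el})A_{\rm el}+\Delta,\qquad \Delta=\int_{s>s_1}(k-\bar k)\,d\mu .\tag{4.4}
$$

Here $A_{\rm el}$ is the weight of $d\mu$ below $s_1$, and $k_{\rm el}$ is the average of $k$ there. This region is saturated by two pions, and Appendix A.2 gives $A_{\rm el}=0.070(13)~\text{GeV}^3$.

The remainder $\Delta$ needs no resonance model. Equation (2.4) and a second use of Cauchy–Schwarz give

$$
|\Delta|\le m_\tau^2\sqrt{K\,\rho_V^{\max}\,N_T},\qquad
K=\int_{x_1}^1dx\,(k-\bar k)^2\,\frac{1-x}{x},\qquad
N_T=\int_{s_1}^{m_\tau^2}ds\,(1-x)\rho_T^- ,\tag{4.5}
$$

with $x_1=0.317$. Above $s_1$ the measured vector spectral function stays below $\rho_V^{\max}=0.04$, about 1.6 times its parton value [16]. Positivity and a tensor sum rule give $N_T\le0.04~\text{GeV}^2$ (Appendix A.3).

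We treat $\Delta$ as uniformly distributed within its bound, and add errors in quadrature. Table 2 collects the results.

| Weight | $\bar k$ | $k_{\rm el}$ | $K$ | Bound on $\Delta$ (GeV$^3$) | $10^3I_{VT}$ | Ref. [1] |
|---|---|---|---|---|---|---|
| $\omega_\tau$ | 0.220 | 0.147(5) | $4.9\times10^{-4}$ | 0.0028 | **3.2(5)** | 4.1(1.3) |
| $\omega_2$ | 0.115 | 0.107(3) | $2.8\times10^{-4}$ | 0.0021 | **2.05(28)** | 2.8(2.6) |

*Table 2: Evaluation of Eq. (4.4).*

The new values agree with the old ones. The second integral, previously compatible with zero, is now known to 14%.

**$V-A$.** In Ref. [1] the $\omega_2$ sum rule has the form $0.0106\,\epsilon_V+0.0204\,\epsilon_R+6I_{VT}\epsilon_T$. With Table 2 the constraint becomes

$$
\epsilon_V+1.93\,\epsilon_R+1.16(16)\,\epsilon_T=(0.70\pm0.95)\times10^{-2}.\tag{4.6}
$$

The tensor coefficient was previously $1.6(1.5)$. We omit the other $V-A$ moment of Ref. [1], whose error is five times larger.

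**$V+A$.** The total rate has since been computed on the lattice, with the result $R_{ud}/|V_{ud}|^2=3.650(28)$ [17]. The measured branching ratio $0.6183(10)$ [1] corresponds to $3.667(9)$.

We add a 0.5% uncertainty for the long-distance isospin breaking missing from the lattice result. The lattice scale is set with a value of $f_\pi$ that new physics could contaminate. Direct determinations limit that shift to about 0.7%, and $R_{ud}$ depends on the scale essentially through $\alpha_s$, so the effect is only about 0.1%.

Half the relative excess of the measured rate is then $(0.23\pm0.48)\times10^{-2}$. The pion pole makes up 17.5% of the rate and is constrained by [1]

$$
\delta_\pi=\epsilon_V-2\epsilon_R-1.5\,\epsilon_P=(-0.09\pm0.73)\times10^{-2}.\tag{4.7}
$$

Subtracting it, and using the tensor coefficient $6I_{VT}/0.0501$, we obtain

$$
\epsilon_V-0.76\,\epsilon_R+0.38(6)\,\epsilon_T=(0.30\pm0.60)\times10^{-2}.\tag{4.8}
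$$

This replaces the corresponding OPE constraint of Ref. [1]. We keep their second $V+A$ moment unchanged:

$$
\epsilon_V-0.88\,\epsilon_R+0.27(9)\,\epsilon_T=(0.91\pm0.88)\times10^{-2}.\tag{4.9}
$$

### 4.2 Strange decays

The lattice also provides the strange rate, which yields $|V_{us}|=0.2189(7)(18)$ [18]. We compare this with $\hat V_{us}$, with the same allowance for isospin breaking. In terms of the combination defined in Ref. [1],

$$
\epsilon_L^{s\tau}-\epsilon_L^{se}-0.03\,\epsilon_R^{s\tau}-\epsilon_R^{se}+0.08\,\epsilon_S^{s\tau}-0.38\,\epsilon_P^{s\tau}+0.40(13)\,\hat\epsilon_T^{s\tau}=(-1.9\pm0.9)\times10^{-2}.\tag{4.10}
$$

The earlier result was $(-1.3\pm1.2)\times10^{-2}$. Equation (4.10) only restates Ref. [18]. It matters here because the strange rate no longer involves the non-strange couplings.

## 5 Recap and combination

### 5.1 The likelihood

We combine Eqs. (3.7) and (4.6)–(4.9) with the two-pion constraint of Ref. [1],

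$$
\epsilon_V+0.43(8)\,\epsilon_T=(1.00\pm0.49)\times10^{-2}.\tag{5.1}
$$

The fit in Appendix B gives the marginalized 68% CL intervals

$$
\begin{pmatrix}\epsilon_V\\ \epsilon_R\\ \epsilon_P\\ \epsilon_T\end{pmatrix}=
\begin{pmatrix}1.3\pm1.5\\ 0.4\pm0.9\\ 0.4\pm0.9\\ -1.1\pm2.9\end{pmatrix}\times10^{-2},\qquad
\rho=\begin{pmatrix}1&0.88&-0.04&-0.97\\ &1&-0.46&-0.88\\ &&1&0.07\\ &&&1\end{pmatrix}.\tag{5.2}
$$

This is our main result. The allowed volume in $(\epsilon_V,\epsilon_R,\epsilon_T)$ is roughly four times smaller than in the Gaussian likelihood of Ref. [1].

| Fit | $\epsilon_V$ | $\epsilon_R$ | $\epsilon_T$ |
|---|---|---|---|
| Ref. [1] | $2.4\pm2.6$ | $0.7\pm1.4$ | $-3.3\pm6.0$ |
| Ref. [1] with Eq. (3.7) added | $1.4\pm1.4$ | $0.2\pm1.0$ | $-0.9\pm3.1$ |
| This work | $1.3\pm1.5$ | $0.4\pm0.9$ | $-1.1\pm2.9$ |
| This work, without Eq. (5.1) | $0.6\pm2.2$ | $0.1\pm1.2$ | $0.0\pm3.7$ |

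*Table 3: Marginalized results, in units of $10^{-2}$.*

Table 3 shows that the gain in the fully marginalized errors comes mostly from $\omega\pi$. Its last row is relevant for two reasons.

First, Eq. (5.1) relies on $e^+e^-$ data that predate the conflicting CMD-3 measurement [19]. The last row uses no $e^+e^-$ data, yet all three of its errors are smaller than those of Ref. [1].

Second, the tensor coefficient in Eq. (5.1) assumes $f^T/(f\sqrt s)=0.66(12)~\text{GeV}^{-1}$ for two pions. Lattice results for the $\rho$ suggest $0.81$–$0.89~\text{GeV}^{-1}$ [20]. At $0.85~\text{GeV}^{-1}$, the three linear constraints of Appendix B become degenerate, and the errors approach those of the last row. The mass spectra alone therefore do not reliably close the fit, while Eq. (3.7) closes it for any value of this ratio.

### 5.2 Simple new physics scenarios

The susceptibility sum rule matters most when some couplings are fixed. Eliminating $\epsilon_V$ between the $V+A$ and $V-A$ constraints gives

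$$
\epsilon_R+0.30\,\epsilon_T=(0.08\pm0.45)\times10^{-2}.\tag{5.3}
$$

Any outside information on $\epsilon_R$ now translates into a bound on $\epsilon_T$. Table 4 lists three cases.

| Scenario | Ref. [1] | This work |
|---|---|---|
| $\epsilon_R=0$, others free | $-0.7\pm3.1$ | $0.1\pm1.4$ |
| $\epsilon_V=0$, others free | $2.1\pm1.2$ | $1.3\pm0.7$ |
| Only $\epsilon_T\neq0$ | $2.8\pm1.0$ | $0.9\pm0.5$ |

*Table 4: $\epsilon_T$ in units of $10^{-2}$. The first two entries for Ref. [1] follow from its Gaussian likelihood. The third is from its global fit.*

The first case covers tree-level leptoquark exchange. The second can be compared with the $\pm2.0$ of Ref. [5].

In the third case, $\pi\to\mu\nu_\mu$ is unaffected and fixes $f_\pi=130.5(1)$ MeV. The right-hand side of Eq. (4.6) then becomes $(0.46\pm0.72)\times10^{-2}$. The resulting error is below that of the two-pion shape fit [3], $(-0.5^{+0.6}_{-0.9})\times10^{-2}$, in which the form factor was held fixed.

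The $2.8\sigma$ preference for a tensor coupling in Ref. [1] drops to $1.8\sigma$. Without $e^+e^-$ data we find $\epsilon_T=(0.5\pm0.6)\times10^{-2}$, and no preference remains.

## 6 Conclusions and outlook

Longitudinal $\omega$ production isolates the tensor operator, and the vacuum susceptibility fixes its inclusive effects. Together with the lattice inclusive rates, these results halve the error on $\hat\epsilon_T^{d\tau}$, both marginalized and on its own. They also reduce the errors on $\epsilon_V$ and $\epsilon_R$ by about 40% and 35%.

The improvement has limits. The pseudoscalar bound barely changes, the scalar bound is untouched, and the strange couplings are still not separated. We have not repeated the combination with nuclear and meson decays. The marginalized tensor bound depends on $b_1$ dominance, on $f^T_{b_1}$ and on the phase average of Section 3.3. For mediators well above the weak scale, LHC searches give complementary and often stronger limits [2].

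Progress requires a modern lattice value of $f_{b_1}^T$ and a measurement of Eq. (3.2) in bins of the $\omega\pi$ mass. The latter would help to separate the narrow $b_1$ from the broad isospin-breaking background. Comparisons of tau data with the lattice vacuum polarization [21] could replace Eq. (5.1).

## A QCD computation of the tensor integrals

### A.1 The susceptibility sum rule

The correlator $\Pi_{VT}(s)$ is analytic away from the cut $s\ge4m_\pi^2$. Apply Cauchy's theorem with the weight $w=m_\tau^2/s-1$, which has a pole at the origin:

$$
A=m_\tau^2\,\Pi_{VT}(0)-\frac1{2\pi i}\oint_{|s|=m_\tau^2}ds\,w\,\Pi_{VT}.\tag{A.1}
$$

On the circle, write $Q^2=-s=m_\tau^2e^{i\phi}$ and $\Pi_{VT}=C(\phi)/Q^2$. Then

$$
A=m_\tau^2\,\Pi_{VT}(0)-\int_{-\pi}^{\pi}\frac{d\phi}{2\pi}\,(1+e^{-i\phi})\,C(\phi).\tag{A.2}
$$

At the renormalization scale $m_\tau$ the OPE reads [22]

$$
C=-2\langle\bar qq\rangle\Big[1-\frac{4\alpha_s}{3\pi}(1-i\phi)\Big]+\sum_{n\ge1}c_ne^{-in\phi}.\tag{A.3}
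$$

The $c_n$ describe condensates of dimension five and higher. They are constant at tree level, so they integrate to zero.

The angular averages of $(1+e^{-i\phi})$ and $i\phi(1+e^{-i\phi})$ both equal one. The $O(\alpha_s)$ term therefore cancels.

Running the tensor current and the condensate to 2 GeV gives $Z\simeq[\alpha_s(2\,\text{GeV})/\alpha_s(m_\tau)]^{16/27}\simeq0.96$. This establishes Eq. (4.2).

By linear response, $\Pi_{VT}(0)$ is the coefficient of $e_qF_{\mu\nu}$ in $\langle\bar q\sigma_{\mu\nu}q\rangle$. It is positive in our convention, and its lattice value is $45.4(1.5)$ MeV [11]. We add 1.5 MeV of uncertainty for quark-mass effects and disconnected diagrams. The latter vanish for degenerate $u,d,s$ quarks, whose charges sum to zero.

With $\langle\bar qq\rangle=-[272(5)~\text{MeV}]^3$ [1], we obtain $A=(0.1433-0.0386)~\text{GeV}^3$. The errors, in GeV$^3$, are:

- 0.0067 from the susceptibility;
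- 0.0021 from the condensate;
- 0.0039 from higher orders, estimated as 10% of the OPE term;
- 0.002 from duality violations.

The last estimate is the one made in Ref. [1] for the $V-A$ weight with a simple zero at the endpoint, rescaled by $\sqrt s\,f^T/f\approx1.2$ GeV.

### A.2 The elastic region

By Watson's theorem, the tensor and vector form factors of the pion share their phase in the elastic region [23]. Hence

$$
\rho_{VT}=\lambda\,s\,\rho_V,\qquad \lambda=\frac{F_T}{2\sqrt2\,F_V}.
$$

As in Ref. [1], we take $\lambda$ constant. Their $F_T(0)=1.87~\text{GeV}^{-1}$, with the relative error of the coefficient in Eq. (5.1), gives $\lambda=0.66(12)~\text{GeV}^{-1}$. It follows that $d\mu=\lambda m_\tau^2(1-x)\rho_V\,ds$.

For averages of slowly varying kernels, a Breit–Wigner shape is sufficient:

$$
\rho_V\propto\frac{v^3}{(0.601-s)^2+(0.237\,s\,v^3)^2},\qquad v^2=1-\frac{4m_\pi^2}{s},
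$$

in GeV units. At $s=0.1,0.2,\dots,1.0~\text{GeV}^2$, the trapezoidal weights of $(1-x)\rho_V$ are

$$
0.4,\ \ 2.8,\ \ 6.2,\ \ 14.0,\ \ 35.0,\ \ 49.4,\ \ 22.4,\ \ 9.7,\ \ 5.0,\ \ 1.5 .
$$

They give $\langle k_\tau\rangle=0.147$, $\langle k_2\rangle=0.107$ and $\langle(1-x)(1+2x)\rangle=1.11$. The first two differ from their zero-width values by 4%, and we assign them errors of about 3%.

Of the $25.5\%$ two-pion branching ratio, we take $B_{\rm el}=0.24(1)$ to lie below $s_1$. Equation (2.3) then gives

$$
A_{\rm el}=\frac{\lambda\,m_\tau^2\,B_{\rm el}}{1.11\times6.45~\text{GeV}^{-2}}=0.070(13)~\text{GeV}^3 .
$$

Raising $\lambda$ to $0.85~\text{GeV}^{-1}$ would lower the two integrals of Table 2 by only 0.26 and 0.03.

### A.3 The tensor correlator

The sum of the two parities obeys the mixed-parity sum rule of Ref. [13], with perturbative density

$$
\rho_T^++\rho_T^-=\frac1{4\pi^2}\Big[1+\frac{\alpha_s}{\pi}\Big(\frac79+\frac23\ln\frac{s}{\mu^2}\Big)\Big].
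$$

The gluon condensate adds $\frac1{12}\langle\frac{\alpha_s}{\pi}G^2\rangle\simeq0.001~\text{GeV}^4$ to the first moment in $s$.

For the weight $1-x$, with $\alpha_s/\pi\simeq0.1$, the integral up to $m_\tau^2$ is $0.038~\text{GeV}^2$. Both densities are positive, so $N_T\le0.04~\text{GeV}^2$. This bound is generous, because the total includes the $\rho$ and the $b_1$.

For the weight $(1-x)^2(2+x)$, the integral is $0.056~\text{GeV}^2$. The $\rho$ accounts for $0.017$–$0.030~\text{GeV}^2$ when $f_\rho^T=110$–$145$ MeV. The $1^-$ continuum above $1.5~\text{GeV}^2$ accounts for $0.005~\text{GeV}^2$ by duality. Assigning the rest to the $b_1$ gives $f^T_{b_1}\simeq180$–$220$ MeV, consistent with Section 3.2.

## B Fit and correlation matrix

All quantities here are in units of $10^{-2}$. Equations (4.8) and (4.9) are nearly parallel, so we average them with weights 0.68 and 0.32. Their tensor-coefficient errors are added linearly.

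We convert the error of each tensor coefficient into an error on the observable by evaluating it at $|\epsilon_T|=3.2$. This is close to the root-mean-square value found in the fit. The four inputs are then

$$
\begin{aligned}
y_+&=\epsilon_V-0.80\,\epsilon_R+0.35\,\epsilon_T=0.49\pm0.54,\\
y_-&=\epsilon_V+1.93\,\epsilon_R+1.16\,\epsilon_T=0.70\pm1.08,\\
y_{\pi\pi}&=\epsilon_V+0.43\,\epsilon_T=1.00\pm0.55,\\
y_\omega&=\epsilon_T=0.0\pm3.7 .
\end{aligned}\tag{B.1}
$$

Their largest correlation is about $-0.1$, between $y_+$ and $y_-$. Neglecting it changes the final errors by about 2% or less.

The normal equations are

$$
\begin{pmatrix}7.592&-1.089&3.616\\-1.089&5.388&0.959\\3.616&0.959&2.258\end{pmatrix}
\begin{pmatrix}\epsilon_V\\ \epsilon_R\\ \epsilon_T\end{pmatrix}=
\begin{pmatrix}5.586\\-0.186\\2.706\end{pmatrix}.\tag{B.2}
$$

At fixed $\epsilon_T$ they give

$$
\epsilon_V=0.75-0.517\,\epsilon_T\pm0.37,\qquad \epsilon_R=0.12-0.282\,\epsilon_T\pm0.44 .
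$$

The remaining inverse variance for $\epsilon_T$ is 0.118, of which 0.073 comes from $y_\omega$. The minimum has $\chi^2=0.2$ for one degree of freedom.

The coupling $\epsilon_P$ appears only in Eq. (4.7), so $\epsilon_P=(\epsilon_V-2\epsilon_R-\delta_\pi)/1.5$. The fitted value of $\epsilon_V-2\epsilon_R$ is $1.33\,y_+-0.48\,y_-+0.15\,y_{\pi\pi}$, with variance 0.81. The shared $f_\pi$ input and the pion-pole subtraction give ${\rm cov}(\delta_\pi,y_-)=0.37$ and ${\rm cov}(\delta_\pi,y_+)=-0.08$. Linear error propagation completes Eq. (5.2).

The first two rows of Table 4 follow from Eq. (B.2) by deleting one row and the corresponding column. For the last row $\epsilon_T$ is small, so the coefficient errors matter less. There we use $y_+=0.49(50)$, $y_-=0.46(73)$ and $y_{\pi\pi}=1.00(50)$.

## References

[1] V. Cirigliano, D. Díaz-Calderón, A. Falkowski, M. González-Alonso and A. Rodríguez-Sánchez, JHEP 04 (2022) 152, arXiv:2112.02087.

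[2] V. Cirigliano, A. Falkowski, M. González-Alonso and A. Rodríguez-Sánchez, Phys. Rev. Lett. 122 (2019) 221801, arXiv:1809.01161.

[3] J. A. Miranda and P. Roig, JHEP 11 (2018) 038, arXiv:1806.09547.

[4] S. Gonzàlez-Solís, A. Miranda, J. Rendón and P. Roig, Phys. Lett. B 804 (2020) 135371, arXiv:1912.08725.

[5] F.-Z. Chen, X.-Q. Li, S.-C. Peng, Y.-D. Yang and Y.-H. Zou, JHEP 08 (2024) 201, arXiv:2407.00700; F.-Z. Chen, X.-Q. Li and Y.-H. Zou, arXiv:2605.14223.

[6] E. Estrada, E. Passemar, S. Paz, A. Rodríguez-Sánchez and P. Roig, arXiv:2601.03912 and arXiv:2606.13139.

[7] C. Leroy and J. Pestieau, Phys. Lett. B 72 (1978) 398.

[8] BaBar Collaboration, Phys. Rev. Lett. 103 (2009) 041802, arXiv:0904.3080.

[9] N. Paver and Riazuddin, Phys. Rev. D 86 (2012) 037302, arXiv:1205.6636.

[10] I. I. Balitsky, A. V. Kolesnichenko and A. V. Yung, Sov. J. Nucl. Phys. 41 (1985) 178; P. Ball, V. M. Braun and N. Kivel, hep-ph/0207307.

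[11] G. S. Bali, G. Endrődi and S. Piemonte, JHEP 07 (2020) 183, arXiv:2004.08778. See also arXiv:2404.10644.

[12] Particle Data Group, S. Navas et al., Phys. Rev. D 110 (2024) 030001.

[13] P. Ball and V. M. Braun, Phys. Rev. D 54 (1996) 2182, hep-ph/9602323.

[14] K. Jansen, C. McNeile, C. Michael and C. Urbach, arXiv:0910.5883.

[15] A. J. Woss et al., arXiv:1904.04136.

[16] M. Davier, A. Höcker, B. Malaescu, C.-Z. Yuan and Z. Zhang, Eur. Phys. J. C 74 (2014) 2803, arXiv:1312.1501.

[17] A. Evangelista et al. (ETMC), Phys. Rev. D 108 (2023) 074513, arXiv:2308.03125.

[18] C. Alexandrou et al. (ETMC), arXiv:2403.05404.

[19] CMD-3 Collaboration, arXiv:2302.08834.

[20] V. M. Braun et al., arXiv:1612.02955; C. Allton et al. (RBC-UKQCD), arXiv:0804.0473.

[21] N. Allen, D. Boito, M. Golterman, K. Maltman, L. M. Mansur and S. Peris, arXiv:2605.12205.

[22] M. Jamin and V. Mateu, JHEP 04 (2008) 040, arXiv:0802.2669.

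[23] V. Cirigliano, A. Crivellin and M. Hoferichter, Phys. Rev. Lett. 120 (2018) 141803, arXiv:1712.06595; M. Hoferichter, B. Kubis, J. Ruiz de Elvira and P. Stoffer, Phys. Rev. Lett. 122 (2019) 122001, arXiv:1811.11181.
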